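\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Term}{Term}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\GCH}{\textup{\textsf{GCH}}}
\newcommand{\CH}{\textup{\textsf{CH}}}
\newcommand{\AP}{\textup{\textsf{AP}}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
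\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}

\title{Good Scales, Squares, and the Tree Property at $\aleph_{\omega+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine and Mildenberger showed that $\square^*_{\aleph_\omega}$ can fail even though $\square_{\aleph_n}$ holds for every $n<\omega$ and every scale on $\aleph_\omega$ is good. We show that these hypotheses do not yield an $\aleph_{\omega+1}$-Aronszajn tree of any kind. From infinitely many supercompact cardinals we obtain a model of $\GCH$ in which they hold and $\aleph_{\omega+1}$ has the super tree property. The approachability property can be made either to fail or to hold in such a model. Using one $\kappa^{+\omega+1}$-supercompact cardinal $\kappa$, we also obtain the conclusion of their theorem together with $\GCH$, which answers a question of theirs.
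\end{abstract}

\maketitle

\section{Introduction}

A principle is compact at a singular cardinal if it must hold there once it holds at enough smaller cardinals. The answer often depends on the cofinality, as it does for $\GCH$. This paper measures how badly compactness can fail for Jensen's square principle at $\aleph_\omega$.

Cummings, Foreman, and Magidor showed that $\square_{\aleph_\omega}$ can fail while $\square_{\aleph_n}$ holds for all $n<\omega$ \cite{CFM03}. Krueger found such a model with no good scale, where even the weak square $\square^*_{\aleph_\omega}$ fails \cite{Kru13}. Good scales push in the opposite direction. Squares below $\aleph_\omega$ induce a partially coherent sequence on the good points of a scale \cite[Theorem 3.5]{CFM04}, and Levine proved that good scales make weak square compact at singular strong limits of uncountable cofinality \cite{Lev22}. Levine and Mildenberger showed that Levine's theorem has no analog at $\aleph_\omega$ \cite[Theorem 1.2]{LM24}. In their model $\aleph_\omega$ is a strong limit, all scales on $\aleph_\omega$ are good, $\square_{\aleph_n}$ holds for all $n$, and $\square^*_{\aleph_\omega}$ fails. Moreover, stationarily many structures of size $\aleph_1$ lack the following property.

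\begin{definition}[\cite{LM24}]
A structure $N\prec H(\theta)$ is \emph{sup-internally approachable at $\nu$} if there are countable sets $M_i$, $i<\omega_1$, such that $\sup_{i<\omega_1}\sup(M_i\cap\nu)=\sup(N\cap\nu)$ and $\seq{M_i}{i<j}\in M_{j+1}\cap N$ for every $j<\omega_1$.
\end{definition}

They asked whether their conclusion is compatible with $\CH$. Jakob and Levine later obtained good non-approachable points under $\GCH$, as well as a model in which all scales on $\aleph_\omega$ are good and approachability fails \cite{JL25}; see also \cite{Jak25}. Those results do not involve squares below $\aleph_\omega$.

The principle $\square^*_{\aleph_\omega}$ is equivalent to the existence of a special $\aleph_{\omega+1}$-Aronszajn tree. It is therefore natural to ask whether squares below $\aleph_\omega$ and good scales produce any $\aleph_{\omega+1}$-Aronszajn tree at all. Our main theorem says that they do not.

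\begin{theorem}\label{main}
If it is consistent that there are infinitely many supercompact cardinals, then the following are jointly consistent:
\begin{enumerate}
\item $\GCH$ holds,
\item all scales on $\aleph_\omega$ are good,
\item $\square_{\aleph_n}$ holds for all $n<\omega$,
\item $\aleph_{\omega+1}$ has the super tree property, so there are no $\aleph_{\omega+1}$-Aronszajn trees and $\square^*_{\aleph_\omega}$ fails,
\item $\aleph_{\omega+1}\cap\cof(\omega_1)\notin I[\aleph_{\omega+1}]$, and stationarily many $N\prec H(\aleph_{\omega+1})$ of size $\aleph_1$ with $\cf(\sup(N\cap\aleph_{\omega+1}))=\omega_1$ are not sup-internally approachable at $\aleph_{\omega+1}$,
\item any fewer than $\aleph_\omega$ stationary subsets of $\aleph_{\omega+1}\cap\cof(\omega)$ reflect simultaneously.
\end{enumerate}
\end{theorem}

This implies every clause of the conclusion of Levine and Mildenberger, but it starts from more large cardinals. Their large cardinal suffices for everything except the tree property and part of (6). (Their proof also assumes $\GCH$ above $\kappa$.) In particular, their question has a positive answer.

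\begin{theorem}\label{single}
Suppose that $\GCH$ holds and $\kappa$ is $\kappa^{+\omega+1}$-supercompact. Then there is a forcing extension in which \textup{(1), (2), (3)} and \textup{(5)} of Theorem~\ref{main} hold, $\square^*_{\aleph_\omega}$ fails, and any $\aleph_1$ stationary subsets of $\aleph_{\omega+1}\cap\cof(\omega)$ reflect simultaneously.
\end{theorem}

We can also reverse (5). Then the approachability property, which is stronger than the goodness of all scales, holds without producing an Aronszajn tree.

\begin{theorem}\label{withAP}
If it is consistent that there are infinitely many supercompact cardinals, then \textup{(1)--(4)} and \textup{(6)} of Theorem~\ref{main} are jointly consistent with $\AP_{\aleph_\omega}$.
\end{theorem}

The tree property at $\aleph_{\omega+1}$ was first obtained by Magidor and Shelah \cite{MS96}, and from infinitely many supercompact cardinals by Sinapova \cite{Sin12} and Neeman \cite{Nee14}. Fontanella obtained the strong tree property there \cite{Fon14}, and Hachtman and Sinapova obtained the super tree property \cite{HS20}; see \cite{Adk26} for recent work. The earlier constructions known to us turn the successor of a singular cardinal into $\aleph_1$ by collapsing that singular cardinal to $\omega$. This is also the standard way to get a bad scale on $\aleph_\omega$ \cite{She79}, so we need a different argument.

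That argument is in Section~2. We isolate a weakening of countable closure, and we show that generic embeddings added by such forcings give the super tree property. The same section develops the Namba forcing that we need. In Section~3 we produce the embeddings in a model with squares below $\aleph_\omega$, and we arrange (2) and (5) by a small preliminary forcing. That forcing uses Namba forcing only once, which is why $\CH$ causes no difficulty. Section~4 proves Theorems~\ref{single} and~\ref{withAP}. For background on forcing and elementary embeddings we refer to \cite{Jech03,Cum10}.

\subsection{Combinatorial Background}

Throughout, $\lambda$ is a singular cardinal of cofinality $\omega$ and $\nu=\lambda^+$. ``Almost all'' means all but finitely many. For ordinal-valued functions on an infinite subset of $\omega$, we write $f<^*g$ if $f(n)<g(n)$ for almost all $n$.

\begin{definition}
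Let $\vec f=\seq{f_\alpha}{\alpha<\gamma}$ be $<^*$-increasing, with $\cf\gamma>\omega$.
\begin{enumerate}
\item A function $h$ is an \emph{exact upper bound} (\emph{eub}) of $\vec f$ if $f_\alpha<^*h$ for all $\alpha$, and every $g<^*h$ satisfies $g<^*f_\alpha$ for some $\alpha$.
\item The ordinal $\gamma$ is \emph{good} for $\vec f$ if there is an unbounded $A\subseteq\gamma$ such that $\seq{f_\alpha(n)}{\alpha\in A}$ is strictly increasing for almost all $n$.
\end{enumerate}
A \emph{scale} on $\lambda$ is a $<^*$-increasing cofinal sequence of length $\nu$ in a product of regular cardinals converging to $\lambda$. It is \emph{good} if, on a club, every point of uncountable cofinality is good for it.
\end{definition}

A good point stays good in any outer model in which its cofinality is uncountable.

\begin{fact}[Shelah; see \cite{AM10,Eis10} and {\cite[Chapter 24]{Jech03}}]\label{pcf}
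Let $\vec f$ and $\gamma$ be as above.
\begin{enumerate}
\item $\gamma$ is good if and only if $\vec f$ has an eub $h$ with $\cf h(n)=\cf\gamma$ for almost all $n$.
\item If $\cf\gamma>2^{\aleph_0}$, then $\vec f$ has an eub.
\item Two scales in the same product have the same good points on a club.
\end{enumerate}
\end{fact}

The next lemma is standard.

\begin{lemma}\label{goodpoints}
Let $\vec f$ and $\gamma$ be as above.
\begin{enumerate}
\item If $h$ is an eub of $\vec f$, then $\cf h(n)\le\cf\gamma$ for almost all $n$. If $\sigma$ is infinite and $\sigma^{\aleph_0}<\cf\gamma$, then $\cf h(n)>\sigma$ for almost all $n$.
\item If $\CH$ holds and $\cf\gamma=\aleph_k$ with $2\le k<\omega$, then $\gamma$ is good.
\item Suppose that $\CH$ holds and $\cf\gamma\ge\omega_2$. Then $\gamma$ is good in every outer model with no new $\omega$-sequences of ordinals in which $\cf\gamma=\omega_1$.
\end{enumerate}
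\end{lemma}

\begin{proof}
(1) If $\cf h(n)>\cf\gamma$ on an infinite set $a$, then one function below $h$ bounds cofinally many $f_\alpha$ almost everywhere on $a$. This contradicts exactness. If $\cf h(n)\le\sigma$ on an infinite set $a$, then $\sigma^{\aleph_0}$ functions are cofinal in $\prod_{n\in a}h(n)$. A single $f_\alpha$ dominates all of them, contradicting $f_\alpha<^*h$.

(2) Apply Fact~\ref{pcf}, and (1) with $\sigma=\aleph_{k-1}$.

(3) In the ground model there is an eub $h$ almost all of whose values have uncountable cofinality. Both properties persist in the outer model, where (1) gives $\cf h(n)=\omega_1$ for almost all $n$.
\end{proof}

\begin{definition}
Given a sequence $\seq{a_\alpha}{\alpha<\nu}$ of bounded subsets of $\nu$, a limit ordinal $\gamma<\nu$ is \emph{approachable} if there is an unbounded $A\subseteq\gamma$ of order type $\cf\gamma$ whose proper initial segments all lie in $\{a_\alpha:\alpha<\gamma\}$. A set $S\subseteq\nu$ is in $I[\nu]$ if, for some such sequence, all but nonstationarily many members of $S$ are approachable. The principle $\AP_\lambda$ says that $\nu\in I[\nu]$.

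A coloring $\Delta:[\nu]^2\to\omega$ is \emph{normal} if $\sup_{\beta<\nu}|\{\alpha<\beta:\Delta(\alpha,\beta)\le n\}|<\lambda$ for each $n$. It is \emph{subadditive} if $\Delta(\alpha,\gamma)\le\max\{\Delta(\alpha,\beta),\Delta(\beta,\gamma)\}$ whenever $\alpha<\beta<\gamma$. An ordinal of uncountable cofinality is \emph{$\Delta$-approachable} if $\Delta$ is bounded on the pairs from some unbounded subset of it.
\end{definition}

\begin{fact}[Shelah \cite{She79}; see {\cite[Section 3]{Eis10} and \cite[Section 1]{JL25}}]\label{coloring}
There is a normal subadditive coloring of $[\nu]^2$. Let $\Delta$ be any such coloring.
\begin{enumerate}
\item If $\lambda$ is a strong limit and $S\in I[\nu]$, then all but nonstationarily many $\gamma\in S$ of uncountable cofinality are $\Delta$-approachable.
\item If $\gamma$ is $\Delta$-approachable, then every unbounded subset of $\gamma$ has an unbounded subset on which $\Delta$ is bounded.
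\item $\AP_\lambda$ implies that all scales on $\lambda$ are good.
\end{enumerate}
\end{fact}

A \emph{$\square^*_\mu$-sequence} assigns to each limit $\alpha<\mu^+$ a nonempty family $\mathcal C_\alpha$ of at most $\mu$ clubs in $\alpha$, each of order type at most $\mu$, so that $C\cap\beta\in\mathcal C_\beta$ whenever $\beta<\alpha$ is a limit point of $C\in\mathcal C_\alpha$. It is a \emph{$\square_\mu$-sequence} if every $\mathcal C_\alpha$ is a singleton.

\begin{definition}
Let $\theta\ge\nu$ and $\Lambda=P_\nu(\theta)$. A \emph{list} is a sequence $\seq{d_x}{x\in\Lambda}$ with $d_x\subseteq x$. It is \emph{thin} if $|\{d_x\cap c:c\subseteq x\in\Lambda\}|<\nu$ for all $c\in\Lambda$. An \emph{ineffable branch} is a set $b\subseteq\theta$ such that $\{x:d_x=b\cap x\}$ is stationary. The cardinal $\nu$ has the \emph{super tree property} if, for every $\theta\ge\nu$, every thin list has an ineffable branch.
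\end{definition}

The super tree property implies the tree property; see \cite[Section 2]{HS20}.

\subsection{The Forcing Notions}

We use $\delta$-strategic closure, for an ordinal $\delta$, as in \cite[Definition 5.15]{Cum10}. A $\mu$-strategically closed poset is ${<}\mu$-distributive, and a $(\mu+1)$-strategically closed poset adds no $\mu$-sequences of ordinals. Laver's \emph{term forcing} $\Term(\mathbb A,\dot\bQ)$ consists of the $\mathbb A$-names for elements of $\dot\bQ$, ordered by forced extension. We identify names that are forced to be equal. Closure and strategic closure pass from $\dot\bQ$ to $\Term(\mathbb A,\dot\bQ)$, and they are preserved by full support products and iterations.

\begin{fact}[see {\cite[Section 14]{Cum10}}]\label{absorb}
Let $\mu$ be regular, let $\mu<\kappa<\kappa'$ with $\kappa'$ inaccessible, and let $\bU$ be ${<}\mu$-closed of size less than $\kappa'$. Then $\Col(\mu,[\kappa,\kappa'))$ is forcing equivalent to $\bU\times\Col(\mu,[\kappa,\kappa'))$.
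\end{fact}

For uncountable $\mu$, a condition in Jensen's poset $\bS(\mu)$ is an initial segment $s$ of a $\square_\mu$-sequence, defined on the limit ordinals up to and including some $\hgt(s)<\mu^+$. We write $s(\alpha)$ for the club at $\alpha$. The order is end-extension.

\begin{fact}[see {\cite[Section 6]{CFM01}}]
The poset $\bS(\mu)$ is countably closed and $(\mu+1)$-strategically closed. Every condition has extensions of every larger limit height below $\mu^+$, and the generic object is a $\square_\mu$-sequence.
\end{fact}

\begin{definition}
A \emph{ladder} is an increasing sequence $\vec\mu=\seq{\mu_n}{1\le n<\omega}$ such that $\mu_1=\omega_1$ and each $\mu_{n+1}$ is either $\mu_n^+$ or inaccessible. Given a ladder, we let $\lambda=\sup_n\mu_n$. We let $\bP=\bP(\vec\mu)$ be the full support iteration $\seq{\bP_n,\dot\bQ_n}{1\le n<\omega}$ in which $\bP_1$ is trivial and
\[
\bQ_n=\Col(\mu_n,{<}\mu_{n+1})*\dot\bS(\mu_n).
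\]
Here and below, $\Col(\mu_n,{<}\mu_{n+1})$ is understood to be trivial if $\mu_{n+1}=\mu_n^+$.
\end{definition}

\begin{proposition}\label{basic}
Assume $\GCH$. Then $\bP$ is countably closed, $|\bP_n|\le\mu_n$, and $|\bP|\le\nu$. The poset $\bP_n*\Col(\mu_n,{<}\mu_{n+1})$ is $\mu_{n+1}$-cc, and the remainder of $\bP$ after it is $(\mu_n+1)$-strategically closed. The poset $\bP$ forces $\GCH$, $\mu_n=\aleph_n$, $\nu=\aleph_{\omega+1}$, and $\square_{\aleph_n}$ for all $n$.
\end{proposition}

\begin{proof}
The sizes and chain conditions follow by induction and a count of names. The closure properties hold for each iterand. Thus every $\mu_n$-sequence of ordinals in the final model lies in the extension by $\bP_n*\Col(\mu_n,{<}\mu_{n+1})$, where $2^{\mu_n}=\mu_n^+=\mu_{n+1}$ and $\nu$ is regular. It follows that each $\mu_n$ is preserved and that $\nu$ has cofinality above every $\mu_n$, so $\nu$ is preserved too. The $\square_{\mu_n}$-sequences survive because their cardinals do. Finally, $\CH$ is preserved, $2^\lambda=\lambda^{\aleph_0}=\nu$, and $|\bP|\le\nu$, which gives the rest of $\GCH$.
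\end{proof}

Our Namba forcing is the Laver-style poset of \cite{LM24}.

\begin{definition}
Fix $\ell:\omega\to\omega\setminus\{0,1\}$ taking every value infinitely often. We require that if $k_m$ is the least $k$ with $\ell(k)=m$, then $\ell(k)<m$ for all $k<k_m$. A condition in $\bL$ is a tree $p$ of finite sequences $t$ with $t(k)\in\aleph_{\ell(k)}\cap\cof(\omega_1)$. It has a \emph{stem}, comparable with all its nodes, and for every $t\in p$ extending the stem, the set $\Succ_p(t)=\{\xi:t\cat\xi\in p\}$ is stationary in $\aleph_{\ell(|t|)}$.

The order is inclusion. A \emph{direct extension} is an extension with the same stem, and $p\rest t$ is the set of nodes of $p$ comparable with $t$. For $m\ge2$, we let $b(m)$ be the value of the generic branch at $k_m$.
\end{definition}

\section{Technical Ideas for the Proof}

In the first two subsections the ground model is called $W$, and $\lambda=\aleph_\omega$. The set $\Lambda=P_\nu(\theta)$ is always computed in $W$.

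\subsection{Narrowing a Tree}

The following property is what remains of countable closure when we have to thread square sequences.

\begin{definition}
A poset $\bE$ is \emph{diagonally closed} if the following holds for all sufficiently large regular $\Theta$ and all $X\prec H(\Theta)$ with $\bE\in X$ and $\lambda\subseteq X$. If $p\in\bE\cap X$, and the sets $D_m\subseteq\bE\cap X$, $m<\omega$, are dense below $p$ in the suborder $\bE\cap X$, then some $q\le p$ extends a member of every $D_m$.
\end{definition}

The sets $D_m$ need not belong to $X$. Countably closed posets are diagonally closed. Taking $X=H(\Theta)$ shows that a diagonally closed poset adds no $\omega$-sequences of ordinals.

\begin{definition}
A \emph{thin tree} on $\Lambda$ is a sequence $\seq{L_c}{c\in\Lambda}$ of nonempty sets $L_c\subseteq\mathcal P(c)$ of size at most $\lambda$, such that $e\cap c\in L_c$ whenever $c\subseteq c'$ and $e\in L_{c'}$. For $Z\subseteq L_{c'}$ and $c\subseteq c'$, let $Z\rest c=\{e\cap c:e\in Z\}$.

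A \emph{measure} on this tree, in an outer model, is a sequence $\seq{U_c}{c\in\Lambda}$ such that:
\begin{enumerate}
\item $U_c$ is an ultrafilter on $\mathcal P(L_c)^W$;
\item if $\seq{Z_m}{m<\omega}\in W$ has union $L_c$, then some $Z_m$ is in $U_c$;
\item if $c\subseteq c'$ and $Z\in U_{c'}$, then $Z\rest c\in U_c$.
\end{enumerate}
\end{definition}

Suppose that $j:W\to M$ is elementary, possibly the identity, and that $u\cap j(c)\in j(L_c)$ for all $c\in\Lambda$. Then $U_c=\{Z:u\cap j(c)\in j(Z)\}$ defines a measure. These are the only measures that we use.

The next lemma is the main new point.

\begin{lemma}\label{narrow}
Let $\bE$ be diagonally closed, and let $p_0$ force that $\seq{\dot U_c}{c\in\Lambda}$ is a measure on the thin tree $\seq{L_c}{c\in\Lambda}$. Then there are $p\le p_0$, $m<\omega$, and a sequence $\seq{N_c}{c\in\Lambda}\in W$ such that $|N_c|\le\aleph_m$ and $p\Vdash N_c\in\dot U_c$ for all $c$.
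\end{lemma}

\begin{proof}
Write $L_c=\bigcup_{m<\omega}L_{c,m}$ with $|L_{c,m}|\le\aleph_m$. In the extension, let $n(c)$ be least such that $U_c$ contains a set of $W$-cardinality at most $\aleph_{n(c)}$. This exists by (2), and it is monotone in $c$ by (3). No $\omega$-sequences are added, so any countably many members of $\Lambda$ have an upper bound in $\Lambda$. Hence the function $n(c)$ is bounded. Fix $p_1\le p_0$ and $n$ such that $p_1$ forces $n$ to be a bound, and suppose that the lemma fails.

\begin{claim}
For all $p\le p_1$ and $m\ge n$ there are $c\in\Lambda$, pairwise disjoint sets $Z_i\subseteq L_c$, and conditions $q_i\le p$, for $i<\aleph_{m+1}$, such that $q_i\Vdash Z_i\in\dot U_c$.
\end{claim}

\begin{proof}
Since $p$ and $m$ do not witness the lemma, there is a $c$ such that $p$ forces no particular set of size at most $\aleph_m$ into $\dot U_c$. We choose sets $Z_i$ of size at most $\aleph_n$ by recursion. The set $Y=\bigcup_{i'<i}Z_{i'}$ has size at most $\aleph_m$, so some extension of $p$ forces $L_c\setminus Y\in\dot U_c$. By the choice of $n$, a further extension $q_i$ forces some particular $Z_i\subseteq L_c\setminus Y$ of size at most $\aleph_n$ into $\dot U_c$.
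\end{proof}

Take $X\prec H(\Theta)$ of size $\lambda$ with $\lambda\subseteq X$, containing $\bE$, $p_1$, $\theta$, the tree, and the name for the measure. Let $c^*=X\cap\theta$. Then $c^*\in\Lambda$, and every $c\in\Lambda\cap X$ is a subset of $c^*$. Put
\[
D_m=\{q\in\bE\cap X:q\Vdash L_{c^*,m}\notin\dot U_{c^*}\}.
\]
We check that $D_m$ is dense below $p_1$ in $\bE\cap X$. Given $p\le p_1$ in $X$, apply the claim inside $X$ to $p$ and $\max\{m,n\}$. All the resulting $q_i$ lie in $X$, because $\lambda\subseteq X$. The set $L_{c^*,m}\rest c$ has size at most $\aleph_m$, so it is disjoint from some $Z_i$. Then $q_i\in D_m$ by (3).

By diagonal closure, some $q\le p_1$ forces that no $L_{c^*,m}$ is in $\dot U_{c^*}$. This contradicts (2).
\end{proof}

As a first consequence we extend the branch lemma of Magidor and Shelah for countably closed forcing \cite{MS96}.

\begin{lemma}\label{branch}
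Let $\bE$ be diagonally closed and let $\seq{L_c}{c\in\Lambda}$ be a thin tree. If $b\subseteq\theta$ lies in an extension by $\bE$ and $b\cap c\in L_c$ for all $c\in\Lambda$, then $b\in W$.
\end{lemma}

\begin{proof}
Suppose that $p_0$ forces $\dot b$ to be a counterexample. Apply Lemma~\ref{narrow} with $j$ the identity and $u=\dot b$. We get $p\le p_0$ and $m$ such that, for each $c$, the set
\[
N_c=\{e:\exists q\le p\ (q\Vdash\dot b\cap c=e)\}
\]
has size at most $\aleph_m$. Note that $N_{c'}\rest c=N_c$ for $c\subseteq c'$. No extension of $p$ decides $\dot b$. Hence for every $c$ there is $c'\supseteq c$ such that each $e\in N_c$ is the trace of two distinct members of $N_{c'}$.

Build an increasing sequence $\seq{c_i}{i<\aleph_{m+1}}$ in which $c_{i+1}$ has this property for $c_i$. Let $c$ be its union and fix $e\in N_c$. For each $i$ there is $e_i\in N_c$ that agrees with $e$ on $c_i$ but not on $c_{i+1}$. The $e_i$ are distinct, which contradicts $|N_c|\le\aleph_m$.
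\end{proof}

\begin{lemma}\label{statpres}
Diagonally closed forcing preserves stationary subsets of $\nu\cap\cof(\omega)$.
\end{lemma}

\begin{proof}
Let $S$ be such a set and let $p$ force that $\dot C$ is club in $\nu$. Take $X\prec H(\Theta)$ containing $\bE$, $p$ and $\dot C$, with $\lambda\subseteq X$ and $\delta=X\cap\nu\in S$. Fix $\seq{\delta_m}{m<\omega}$ cofinal in $\delta$. The conditions in $X$ that force some particular member of $(\delta_m,\delta)$ into $\dot C$ are dense below $p$ in $\bE\cap X$. So some $q\le p$ forces $\delta\in\dot C$.
\end{proof}

\subsection{Consequences of Generic Supercompactness}

\begin{definition}
Let $1\le k<\omega$ and $\chi\ge\nu$. We say that $\aleph_{k+1}$ is \emph{diagonally $\chi$-supercompact} if some diagonally closed, ${<}\aleph_k$-distributive poset adds an elementary embedding $j:W\to M$, with $M$ transitive, such that $j$ has critical point $\aleph_{k+1}$, $j(\aleph_{k+1})>\chi$, and $j[\chi]\in M$.
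\end{definition}

If $\chi\ge|\Lambda|$, then $z_j=\bigcup j[\Lambda]$ belongs to $j(\Lambda)$. In fact $z_j\in j(C)$ for every club $C\subseteq\Lambda$ in $W$, since $j[C]\in M$ is a directed subset of $j(C)$ of size less than $j(\nu)$ with union $z_j$.

After its first paragraph, the next proof adapts the argument of Hachtman and Sinapova \cite[Section 3]{HS20} to generic embeddings.

\begin{theorem}\label{criterion}
Suppose that for infinitely many $k$, the cardinal $\aleph_{k+1}$ is diagonally $\chi$-supercompact for all $\chi\ge\nu$. Then $\aleph_{\omega+1}$ has the super tree property.
\end{theorem}

\begin{proof}
Let $d=\seq{d_x}{x\in\Lambda}$ be a thin list and let $\chi=|\Lambda|$. The sets $L_c=\{d_x\cap c:c\subseteq x\in\Lambda\}$ form a thin tree. Let $\bE$ add an embedding $i$ witnessing the hypothesis for $\chi$ and some $k$, and put $u=i(d)_{z_i}$. Then $u\cap i(c)\in i(L_c)$ for all $c$. Lemma~\ref{narrow} gives $p\in\bE$, $m<\omega$, and sets $N_c\subseteq L_c$ of size at most $\aleph_m$ such that $p$ forces $u\cap i(c)\in i(N_c)$ for all $c$. In $W$, define
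\[
F=\{Y\subseteq\Lambda:p\Vdash z_i\in i(Y)\}.
\]
This is a proper filter that contains all clubs, so its members are stationary. It contains each of the sets
\[
Y_c=\{x\in\Lambda:c\subseteq x\text{ and }d_x\cap c\in N_c\}.
\]

\begin{claim}\label{fewbranches}
In $W$ there are a family $\mathcal B$ of at most $\aleph_m$ subsets of $\theta$ and a set $c_0\in\Lambda$ such that, for all $c\supseteq c_0$ in $\Lambda$,
\[
Y'_c=\{x\in\Lambda:\exists b\in\mathcal B\ (d_x\cap c=b\cap c)\}\in F.
\]
\end{claim}

\begin{proof}
Force over $W$ to get an embedding $j$ witnessing the hypothesis for $\chi$ and some $k>m$. This forcing adds no $\aleph_m$-sequences of elements of $W$, and $j(N_c)=j[N_c]$ for all $c$. Let $z=z_j$, and write $\vec N$ and $\vec Y$ for the sequences of the $N_c$ and the $Y_c$. Enumerate $j(\vec N)_z$ as $\seq{v_\xi}{\xi<\aleph_m}$, and put
\[
A_\xi=\{c\in\Lambda:v_\xi\cap j(c)\in j[N_c]\},\qquad b_\xi=\{\alpha<\theta:j(\alpha)\in v_\xi\}.
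\]
If $c\in A_\xi$, then $b_\xi\cap c\in N_c$ and $j(b_\xi\cap c)=v_\xi\cap j(c)$. So if $A_\xi$ is cofinal in $\Lambda$, then $b_\xi\cap c\in L_c$ for all $c$, and $b_\xi\in W$ by Lemma~\ref{branch}. Let $\mathcal B$ be the set of these $b_\xi$. For each remaining $\xi$, choose a member of $\Lambda$ with no superset in $A_\xi$. By distributivity, $\mathcal B\in W$ and the union $c_0$ of the chosen sets is in $\Lambda$.

Fix $c\supseteq c_0$. The set $j(Y_c)\cap j(\vec Y)_z$ belongs to $j(F)$. Let $x$ be an element of it. Then $j(d)_x\cap z=v_\xi$ for some $\xi$, and
\[
v_\xi\cap j(c)=j(d)_x\cap j(c)\in j(N_c)=j[N_c].
\]
Thus $c\in A_\xi$. Since $c\supseteq c_0$, the set $A_\xi$ is cofinal, so $b_\xi\in\mathcal B$. Moreover $j(d)_x\cap j(c)=j(b_\xi)\cap j(c)$, so $x\in j(Y'_c)$. This shows that $j(Y'_c)\in j(F)$, and hence $Y'_c\in F$.
\end{proof}

Enlarge $c_0$ so that distinct members of $\mathcal B$ have distinct traces on it. Now force with $\bE$ below $p$. By Claim~\ref{fewbranches}, for each $c\supseteq c_0$ there is $b'\in i(\mathcal B)$ with $u\cap i(c)=b'\cap i(c)$. The set $b'$ is determined by its trace on $i(c_0)$, so it does not depend on $c$. Therefore $u=b'\cap z_i$. This shows that
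\[
\{x\in\Lambda:\exists b\in\mathcal B\ (d_x=b\cap x)\}\in F.
\]
The club filter on $\Lambda$ is $\nu$-complete, so some $b\in\mathcal B$ is an ineffable branch.
\end{proof}

A single embedding already has the following consequences.

\begin{proposition}\label{oneembedding}
Suppose that $\aleph_{k+1}$ is diagonally $\nu$-supercompact. Then any $\aleph_k$ stationary subsets of $\nu\cap\cof(\omega)$ reflect simultaneously, and $\square^*_{\aleph_\omega}$ fails.
\end{proposition}

\begin{proof}
Let $j:W\to M$ be a generic embedding as in the definition, and let $\rho=\sup j[\nu]<j(\nu)$. No $\omega$-sequences are added. So in the extension $\rho$ has uncountable cofinality, and $j\rest\nu$ is continuous at points of cofinality $\omega$.

Let $\seq{S_\xi}{\xi<\aleph_k}$ be stationary subsets of $\nu\cap\cof(\omega)$. They remain stationary by Lemma~\ref{statpres}, so each $j[S_\xi]$ is stationary in $\rho$. Thus $\rho$ is a common reflection point for $j(\seq{S_\xi}{\xi<\aleph_k})=\seq{j(S_\xi)}{\xi<\aleph_k}$ in $M$, and elementarity gives the first assertion.

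Suppose that $\vec{\mathcal C}$ is a $\square^*_\lambda$-sequence. For $c\in P_\nu(\nu)$, let $L_c=\{C\cap c:C\in\bigcup_\alpha\mathcal C_\alpha\}$. This is a thin tree, since $C\cap\beta$ is either finite or the union of a finite set and a member of some $\mathcal C_{\beta'}$ with $\beta'\le\beta$. Let $u\in j(\vec{\mathcal C})_\rho$. Its order type has uncountable cofinality, so it is less than $j(\aleph_n)$ for some $n$. Apply Lemma~\ref{narrow} below a condition deciding $n$, and get $p$, $m$, and the sets $N_c$. For $\beta<\nu$ let
\[
Z_\beta=\bigcup\{e\in N_\beta:\ot(e)<\aleph_n\}.
\]
Then $|Z_\beta|\le\aleph_{\max\{m,n\}}$, and $p$ forces $u\cap j(\beta)\subseteq j(Z_\beta)$. Let $Y$ be the set of $\alpha<\nu$ such that some $q\le p$ forces $j(\alpha)\in u$. The set $Y$ is unbounded in $\nu$, because $u$ is club in $\rho$ and $j[\nu]$ is $\omega$-closed and unbounded in $\rho$. But $Y\cap\beta\subseteq Z_\beta$ for all $\beta$, which is impossible for a set of order type $\nu$.
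\end{proof}

\subsection{Analysis of the Namba Forcing}\label{namba}

In this subsection the ground model $V$ satisfies $\CH$ and $2^{\aleph_\omega}=\aleph_{\omega+1}$. We keep $\lambda=\aleph_\omega^V$ and $\nu=\aleph_{\omega+1}^V$, and all alephs are those of $V$. Note that $|\bL|=\nu$. Lemmas~\ref{direct}--\ref{eub} use known arguments \cite{She98,CM11,LM24}. We give the proofs because we need $\CH$ to be preserved and need the statements in a particular form.

\begin{lemma}\label{direct}
Let $p\in\bL$.
\begin{enumerate}
\item If $p\Vdash\dot\tau<\omega_1$, then a direct extension of $p$ decides $\dot\tau$. If $p\Vdash\dot\tau<\nu$, then a direct extension of $p$ forces $\dot\tau<\beta$ for some $\beta<\nu$.
\item For each $t\in p$ extending the stem, let $\mathcal D_t$ be a set of conditions such that every direct extension of $p\rest t$ has a direct extension in $\mathcal D_t$. Then $p$ has a direct extension $q$ such that, for every $t\in q$ extending the stem, $q\rest t$ directly extends a member of $\mathcal D_t$.
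\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call a node $t$ extending the stem \emph{settled} if $p\rest t$ has a direct extension of the required kind. If stationarily many immediate successors of $t$ are settled, then so is $t$. To see this, take the union of the witnesses. In the first case we first thin out to a stationary set on which the decided value is constant, and in the second case we use the regularity of $\nu$. So if the stem is not settled, the nodes with no settled initial segment form a condition. Any extension of it that decides $\dot\tau$ has a settled stem, a contradiction.

(2) Let $p_0=p$. Given $p_i$, consider the nodes $t\in p_i$ that lie $i$ levels above the stem. Replace each $p_i\rest t$ by a direct extension in $\mathcal D_t$, and call the union $p_{i+1}$. Each level is eventually constant, so $q=\bigcap_ip_i$ is as required.
\end{proof}

\begin{lemma}\label{noreals}
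The poset $\bL$ adds no reals, so it preserves $\omega_1$ and $\CH$. It forces $\cf(\aleph_m^V)=\omega$ for $2\le m<\omega$.
\end{lemma}

\begin{proof}
The values of the generic branch on $\ell^{-1}\{m\}$ are cofinal in $\aleph_m$ by density.

Let $\dot x$ name an element of $2^\omega$, and let $p$ have a stem of length $n_0$. We consider only nodes extending the stem. By Lemma~\ref{direct} we may assume that each $p\rest t$ decides $\dot x(|t|-n_0)$, with value $v(t)$. For $x\in2^\omega$, define a set $Z_x$ of nodes by stages. At stage $0$ put in every $t$ with $v(t)\ne x(|t|-n_0)$. At a later stage put in $t$ if all but nonstationarily many of its immediate successors were put in earlier. The \emph{$x$-rank} of a node is the stage at which it enters.

If the stem is outside some $Z_x$, then the nodes with no initial segment in $Z_x$ form a condition forcing $\dot x=x$. Suppose instead that the stem is in every $Z_x$. Build a branch as follows. At $t$, pass to an immediate successor that has smaller $x$-rank for every $x$ such that $t$ has positive $x$-rank. This is possible because, by $\CH$, only $\aleph_1$ nonstationary sets must be avoided. Let $x$ be the sequence of values of $v$ along this branch. No node on the branch has $x$-rank $0$, so the $x$-ranks decrease forever, a contradiction.
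\end{proof}

\begin{lemma}\label{eub}
The following are forced by $\bL$.
\begin{enumerate}
\item Every $g\in V\cap\prod_{m\ge2}\aleph_m$ satisfies $g<^*b$.
\item For every $g\in\prod_{m\ge2}b(m)$ there is $g_0\in V\cap\prod_{m\ge2}\aleph_m$ with $g<^*g_0$.
\item $\cf(\nu)=|\nu|=\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), remove the successors $\xi\le g(m)$ at each node of length $k_m$ extending the stem.

For (2), let $p$ force $\dot g\in\prod_m\dot b(m)$. Let $t\in p$ extend the stem and have length $k_m$, and let $p'$ be a direct extension of $p\rest t$. For $\xi\in\Succ_{p'}(t)$, the condition $p'\rest(t\cat\xi)$ forces $\dot g(m)<\xi$, and $\cf\xi=\omega_1$. By Lemma~\ref{direct}(1), a direct extension of it forces $\dot g(m)<\delta_\xi$ for some $\delta_\xi<\xi$. By Fodor's Lemma, a direct extension of $p'$ forces $\dot g(m)<\delta_t$ for some $\delta_t<\aleph_m$. Lemma~\ref{direct}(2) now gives $q\le p$ such that $q\rest t\Vdash\dot g(m)<\delta_t$ for all such $m$ and all such $t\in q$. There are fewer than $\aleph_m$ nodes of length $k_m$, so $g_0(m)=\sup_t\delta_t$ is less than $\aleph_m$. The condition $q$ forces $\dot g<^*g_0$.

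For (3), fix in $V$ a scale in $\prod_{m\ge2}\aleph_m$. Each $b(m)$ has cofinality $\omega_1$, so there is a pointwise increasing $\omega_1$-sequence cofinal in $\prod_mb(m)$. By (1) and (2) it is $<^*$-interleaved with the scale, so $\cf(\nu)=\omega_1$. Thus none of the cardinals $\aleph_m$, for $m\ge2$, or $\nu$ remains regular. Each is a successor in $V$, so by induction all of them are collapsed to $\omega_1$.
\end{proof}

\begin{lemma}\label{makesgood}
Let $\vec f=\seq{f_\alpha}{\alpha<\gamma}\in V$ be $<^*$-increasing, where $\cf^V\gamma=\nu$. Then $\bL$ forces that $\gamma$ is good for $\vec f$.
\end{lemma}

\begin{proof}
In $V$ there is an eub $h$. By Lemma~\ref{goodpoints}(1), after discarding finitely many coordinates, the domain splits into two sets $a$ and $a'$. For $n\in a'$ we have $\cf h(n)=\nu$. For $n\in a$ we have $\cf h(n)=\aleph_{m(n)}$, where $m(n)\ge2$ and $n\mapsto m(n)$ is finite-to-one. Fix increasing continuous cofinal maps $\varphi_n:\cf h(n)\to h(n)$. In the extension, define
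\[
h'(n)=\varphi_n(b(m(n)))\ \text{ for }n\in a,\qquad h'(n)=h(n)\ \text{ for }n\in a'.
\]
All values of $h'$ have cofinality $\omega_1$, and so does $\gamma$. It remains to see that $h'$ is an eub of $\vec f$.

For $g<h$, let $\bar g(m)$ be the least $\xi$ such that $g(n)<\varphi_n(\xi)$ for all $n\in a$ with $m(n)=m$. If $g\in V$, then $\bar g<^*b$, so $g<^*h'$. Hence $h'$ is an upper bound.

Now let $g<h'$ lie in the extension. Then $\bar g(m)<b(m)$ for all $m$, so $\bar g<^*g_0$ for some $g_0\in V\cap\prod_m\aleph_m$. Since $\cf(\nu)=\omega_1$, there is $\xi^*<\nu$ with $g(n)<\varphi_n(\xi^*)$ for all $n\in a'$. Let $g_1(n)$ be $\varphi_n(g_0(m(n)))$ on $a$ and $\varphi_n(\xi^*)$ on $a'$. Then $g_1\in V$ and $g<^*g_1<h$. So $g<^*f_\alpha$ for some $\alpha$.
\end{proof}

The last lemma is a covering form of the approximation theorems in \cite{LM24,JL25,Jak25}.

\begin{lemma}\label{nocover}
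The poset $\bL$ forces that every unbounded $A\subseteq\nu$ has a proper initial segment that is not contained in any $Z\in V$ with $|Z|^V<\lambda$.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot A$ is unbounded. Let $\mathcal D_t$ consist of the conditions $q$ with stem $t$ for which there are pairwise disjoint bounded intervals $I_{t,\xi}\subseteq\nu$, $\xi\in\Succ_q(t)$, such that $q\rest(t\cat\xi)\Vdash\dot A\cap I_{t,\xi}\ne\emptyset$. Every direct extension of $p\rest t$ has a direct extension in $\mathcal D_t$. Indeed, we can treat the successors $\xi$ one at a time, using Lemma~\ref{direct}(1) to bound the first element of $\dot A$ above the earlier intervals.

Let $q$ be given by Lemma~\ref{direct}(2), and fix the intervals for its nodes. There are only $\lambda$ of them, so they are contained in some $\beta<\nu$. Suppose that $r\le q$ forces $\dot A\cap\beta\subseteq Z$, where $|Z|\le\aleph_m$. Choose $t\in r$ extending the stem of $r$ with $\ell(|t|)>m$. There is $\xi\in\Succ_r(t)$ such that $I_{t,\xi}\cap Z=\emptyset$. Then $r\rest(t\cat\xi)$ forces $\dot A\cap\beta\not\subseteq Z$, a contradiction.
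\end{proof}

\section{Proof of the Main Theorem}

\subsection{Lifting the Embeddings}

This subsection proves the following.

\begin{theorem}\label{lifting}
Assume $\GCH$, let $\vec\mu$ be a ladder, and let $W$ be a $\bP(\vec\mu)$-generic extension of $V$. Suppose that $k\ge1$, $\chi\ge\nu$, and $\mu_{k+1}$ is $\chi$-supercompact in $V$. Then $\aleph_{k+1}$ is diagonally $\chi$-supercompact in $W$.
\end{theorem}

Write $\mu=\mu_k$ and $\kappa=\mu_{k+1}$. Let $g$ be the generic for $\bP_k*\Col(\mu,{<}\kappa)$, and let $V^*=V[g]$. Then $W=V^*[G^*]$, where $G^*$ is generic for the remainder $\bP^*$. The poset $\bP^*$ adds no $\mu$-sequences.

For each $n\ge k$, a condition $p\in\bP^*$ has a \emph{collapse part} at $n$, which is trivial for $n=k$, and a \emph{square part} $s^p_n$. We write $p^{-}_n$ for the portion of $p$ that precedes $s^p_n$. Call $p$ \emph{flat} if there is a function $h_p\in V^*$ such that
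\[
p^-_n\Vdash\hgt(s^p_n)=h_p(n)\quad\text{for all }n\ge k.
\]
By the chain conditions in Proposition~\ref{basic}, the possible heights of $s^p_n$ are bounded below $\mu_{n+1}$. So every condition has a flat extension $p$, and $h_p$ can be taken pointwise above any given member of $\prod_{n\ge k}\mu_{n+1}$.

We use the threading posets of \cite{CFM01}. In $W$, let $\seq{C^n_\alpha}{\alpha<\mu_{n+1}}$ be the generic $\square_{\mu_n}$-sequence. Let $\bT_n$ consist of the closed bounded $t\subseteq\mu_{n+1}$ of order type less than $\mu$ such that $t\cap\alpha=C^n_\alpha$ for every limit point $\alpha$ of $t$. The order is end-extension, and $\max\emptyset=0$. Adding one point on top of a condition gives a condition. Let $\bT=\prod_{n\ge k}\bT_n$ with full support. Then $\bT\subseteq V^*$ and $|\bT_n|\le\mu_{n+1}$.

In $V^*$, let $\bU^+$ be the set of pairs $(p,t)$ such that $p$ is flat, $p\Vdash\check t\in\dot\bT$, and $\max t(n)\le h_p(n)$ for all $n$. Let $\bU$ consist of those pairs for which equality holds for all $n$. We regard both as suborders of $\bP^* *\dot\bT$. If $(p,t)\in\bU^+$ and $\alpha$ is a limit point of $t(n)$, then $\alpha\le h_p(n)$, and therefore
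\begin{equation}\label{cohere}
p^-_n\Vdash s^p_n(\alpha)=t(n)\cap\alpha.
\end{equation}

\begin{lemma}\label{lowerbound}
In $V^*$, let $\seq{(p_i,t_i)}{i<\delta}$ be decreasing in $\bU^+$, where $\delta<\mu$ is a limit ordinal. Suppose that for all $n\ge k$ and $i<\delta$ there is $i'<\delta$ with $h_{p_i}(n)\le\max t_{i'}(n)$. Then the sequence has a lower bound in $\bU$.
\end{lemma}

\begin{proof}
For each $n$, the ordinals $h_{p_i}(n)$ and $\max t_i(n)$ have the same supremum $\gamma_n<\mu_{n+1}$. One sequence attains it if and only if the other does. We define the lower bound $(p,t)$ by recursion on $n$. The collapse part of $p$ at $n$ is the union of the collapse parts of the $p_i$.

If $\gamma_n$ is attained, then $t_i(n)$ is eventually constant, and $p^-_n$ forces that the square parts are eventually constant. Use the eventual values. Otherwise let $C=\bigcup_it_i(n)$, a club in $\gamma_n$ of order type less than $\mu$. Let $t(n)=C\cup\{\gamma_n\}$. Let $s^p_n$ be the union of the $s^{p_i}_n$, extended by placing $C$ at $\gamma_n$. By \eqref{cohere}, $p^-_n$ forces this to be a condition. Then $(p,t)\in\bU$.
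\end{proof}

In particular $\bU$ is ${<}\mu$-closed. It is also dense in $\bP^* *\dot\bT$: decide the second coordinate, pass to a sufficiently high flat condition $p$, and add $h_p(n)$ on top of each $t(n)$. Thus $\bT$ is ${<}\mu$-distributive in $W$.

\begin{lemma}\label{threadclosed}
In $W$, if $\dot\bQ$ is a $\bT$-name for a countably closed poset, then $\bE=\bT*\dot\bQ$ is diagonally closed.
\end{lemma}

\begin{proof}
Let $X\prec H(\Theta)$ with $\bE\in X$ and $\lambda\subseteq X$. Each $\bT_n$ belongs to $X$ and has size less than $\lambda$, so $\bT_n\subseteq X$. Hence if $(t,\dot q)\in\bE\cap X$ and $t'\in\bT$ differs from $t$ in finitely many coordinates, then $(t',\dot q)\in\bE\cap X$.

Work in $V^*$, and suppose that some condition forces that $\dot X$, $\dot e$ and $\seq{\dot D_m}{m<\omega}$ form a counterexample to diagonal closure. Below it we build a decreasing sequence $\seq{(p_m,t_m)}{m<\omega}$ in $\bU^+$, together with names $\dot q_m$, so that $p_m\Vdash(t_m,\dot q_m)\in\dot\bE\cap\dot X$. To start, choose $(p_0,t_0)\in\bU^+$ and $\dot q_0$ with $p_0\Vdash\dot e=(t_0,\dot q_0)$.

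At stage $m$, define $t'_m$ by
\[
t'_m(n)=t_m(n)\cup\{h_{p_m}(n)\}\ \text{ for }k\le n\le k+m,
\]
and $t'_m(n)=t_m(n)$ for larger $n$. By the first paragraph, $p_m$ forces $(t'_m,\dot q_m)\in\dot\bE\cap\dot X$. So we can find $(p_{m+1},t_{m+1})\in\bU^+$ and $\dot q_{m+1}$ such that $p_{m+1}\le p_m$ forces $(t_{m+1},\dot q_{m+1})$ to be an extension of $(t'_m,\dot q_m)$ in $\dot D_m$.

Given $n$ and $i$, every sufficiently large $m$ satisfies $h_{p_i}(n)\le h_{p_m}(n)\le\max t_{m+1}(n)$. Lemma~\ref{lowerbound} gives a lower bound $(p,t)$. The condition $p$ forces that $t$ is below every $t_m$, and that $t$ forces the $\dot q_m$ to be decreasing. Since $\dot\bQ$ is countably closed, $p$ forces that the conditions $(t_m,\dot q_m)$ have a lower bound in $\dot\bE$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifting}]
Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\chi$ and ${}^\chi M\subseteq M$. Since $\bP_k\in V_\kappa$, the image of $\bP_k*\Col(\mu,{<}\kappa)$ is
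\[
\bP_k*(\Col(\mu,{<}\kappa)\times\bC),\qquad\text{where }\bC=\Col(\mu,[\kappa,j(\kappa))).
\]
The model $M^*=M[g]$ is closed under $\chi$-sequences in $V^*$, so it contains $\bU$. By Fact~\ref{absorb}, $\bC$ is equivalent to $\bU\times\bC$ in $M^*$.

Let $K$ be $\bT$-generic over $W$, and let $H_0$ be $\bC$-generic over $W[K]$. Note that $\bC$ is still ${<}\mu$-closed in $W[K]$. There is a $\bC$-generic $H$ over $V^*$ such that $V^*[H]=W[K][H_0]$ and $G^*,K\in M^*[H]$. Lift $j$ to $j:V^*\to M^*[H]$. Let $J$ be the generic filter that $G^* *K$ induces on $\bU$. The set $j[J]$ is in $M^*[H]$, since $|\bU|\le\nu$.

In $M^*[H]$ we define $q\in j(\bP^*)$ below $j(p)$ for all $(p,t)\in J$, by recursion on $n\ge k$. For $n>k$, the collapse parts of the conditions $j(p)$ are forced to form a directed set of size at most $\nu<j(\mu_n)$, and we take their union. Next let
\[
\gamma_n=\sup j[\mu_{n+1}]<j(\mu_{n+1}),\qquad C=\bigcup\{j(t(n)):(p,t)\in J\}.
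\]
The square parts of the conditions $j(p)$ are forced to form a chain. Their heights $j(h_p(n))=\max j(t(n))$ are less than $\gamma_n$ and, by genericity, cofinal in it. So $C$ is a club in $\gamma_n$, of order type at most $\mu$. By \eqref{cohere} and elementarity, $C$ coheres with the union of the square parts. We let the square part of $q$ be this union with $C$ placed at $\gamma_n$.

Forcing with $j(\bP^*)$ below $q$ over $V^*[H]$ therefore lifts $j$ to $W$. The lift has critical point $\kappa=\aleph_{k+1}^W$, and its target model contains $j[\chi]$. The model $M^*[H]$ is closed under ${<}\mu$-sequences in $V^*[H]$. So in $V^*[H]$ the poset $j(\bP^*)$ is countably closed and $\delta$-strategically closed for all $\delta<\mu$. Altogether, the lift is added over $W$ by $\bT$ followed by a countably closed, ${<}\mu$-distributive poset. This forcing is ${<}\mu$-distributive, and it is diagonally closed by Lemma~\ref{threadclosed}.
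\end{proof}

\subsection{Preparing the Ground Model}

Theorem~\ref{lifting} holds over any ground model of $\GCH$. We now choose the ground model so that (2) and (5) of Theorem~\ref{main} hold after forcing with $\bP$. The use of Namba forcing to create good non-approachable points comes from \cite{JL25}. The idea of finding one suitable small forcing by a reflection argument goes back to \cite{She79} and \cite{Nee14}.

For this subsection, assume that:
\begin{itemize}
\item $\GCH$ holds, and $\vec\mu$ is a ladder with $\mu_{n+1}=\mu_n^+$ for infinitely many $n$;
\item $\kappa=\mu_2$ is $\nu$-supercompact;
\item $\vec f$ is a scale in $\prod_{n\ge2}\mu_n$ for which every point of cofinality $\omega_1$ is good.
\end{itemize}
Fix also a normal subadditive coloring $\Delta:[\nu]^2\to\omega$.

\begin{definition}
A poset $\bB\in V_\kappa$ is \emph{admissible} if it preserves $\omega_1$, forces $\GCH$, and forces that every $\gamma<\nu$ of cofinality $\omega_1$ is good for $\vec f$.
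\end{definition}

After an admissible $\bB$, the sequence $\vec\mu$ is still a ladder and $\vec f$ is still a scale. We write $\dot\bP^\bB$ for the name of $\bP(\vec\mu)$ as computed in that extension, and we write $\dot\bP^\bB_n$ and $\dot\bQ^\bB_n$ similarly.

\begin{theorem}\label{prep}
For some admissible $\bB$, some condition in $\bB*\dot\bP^\bB$ forces that stationarily many $\gamma<\nu$ of cofinality $\omega_1$ are not $\Delta$-approachable.
\end{theorem}

Suppose not. For each admissible $\bB$, fix a $\bB*\dot\bP^\bB$-name $\dot C_\bB$ for a club in $\nu$ whose points of cofinality $\omega_1$ are all $\Delta$-approachable. We define one poset that handles all these names at once. For $n\ge2$ let
\[
\bR_n=\prod_{\bB\text{ admissible}}\Term(\bB*\dot\bP^\bB_n,\dot\bQ^\bB_n),
\]
and let
\[
\bR=\Col(\omega_1,{<}\kappa)\times\prod_{n\ge2}\bigl(\Col(\mu_n,{<}\mu_{n+1})\times\bR_n\bigr).
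\]
All products have full support. There are at most $\kappa$ admissible posets, and $|\bB*\dot\bP^\bB_n|\le\mu_n$. So $|\bR_n|\le\mu_{n+1}$ and $|\bR|\le\nu$. Each $\bR_n$ is countably closed and $\mu_n$-strategically closed. It is $(\mu_n+1)$-strategically closed if $\mu_{n+1}=\mu_n^+$.

\begin{lemma}\label{Rprops}
Let $G$ be $\bR$-generic, and let $G_n$ be the induced filter on $\bR_n$. In $V[G]$:
\begin{enumerate}
\item there are no new $\omega$-sequences of ordinals, $\CH$ holds, $\lambda=\aleph_\omega$, and $2^\lambda=\nu=\aleph_{\omega+1}$;
\item every subset of $G_n$ of size at most $\aleph_1$ has a lower bound in $G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The poset $\bR$ is countably closed, and the collapses leave only finitely many cardinals below each $\mu_n$. Suppose that $n\ge2$ and $\mu_{n+1}=\mu_n^+$. Then $\bR$ is the product of a $(\mu_n+1)$-strategically closed poset and a poset of size at most $\mu_n$. So $\mu_{n+1}$ is preserved, $2^{\mu_n}=\mu_{n+1}$, and $\cf(\nu)>\mu_n$ in $V[G]$. This holds for infinitely many $n$. Hence $\lambda=\aleph_\omega$ is a strong limit, $\nu$ is preserved, and $2^\lambda=\lambda^{\aleph_0}=\nu$.

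(2) The poset $\bR$ is the product of a ${<}\kappa$-distributive poset and $\Col(\omega_1,{<}\kappa)$, which is $\kappa$-cc in the extension by the first factor. So the given subset is covered by some $Y\subseteq\bR_n$ in $V$ with $|Y|<\kappa$. Since $\bR_n$ is $\kappa$-strategically closed, $G_n$ contains a condition that, for each $y\in Y$, either extends $y$ or is incompatible with $y$. This condition is below every member of $Y\cap G_n$.
\end{proof}

Let $r\in\bR$ and let $\bB$ be admissible. The $\bB$-coordinates of the $\bR_n$-components of $r$ form a $\bB$-name $r^\bB$ for a condition in $\dot\bP^\bB$, with trivial coordinate at $n=1$.

\begin{lemma}\label{Ddense}
For each $\alpha<\nu$, the following set is dense in $\bR$:
\[
D_\alpha=\{r:\exists\beta<\nu\ \forall\bB\text{ admissible}\ \ (1,r^\bB)\Vdash\dot C_\bB\cap(\alpha,\beta)\ne\emptyset\}.
\]
\end{lemma}

\begin{proof}
Fix $r$ and $\bB$. Take a $\bB*\dot\bP^\bB_2$-name $\dot s$ for a condition in the rest of the iteration that extends $r^\bB$ and decides $\min(\dot C_\bB\setminus(\alpha+1))$. As $|\bB*\dot\bP^\bB_2|\le\kappa$, the possible values are bounded by some $\beta_\bB<\nu$.

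For $n\ge2$, replace the $\bB$-coordinate of the $\bR_n$-component of $r$ by a name that equals $\dot s(n)$ if $\dot s\rest n$ is in the generic filter, and equals the old coordinate otherwise. This is an extension in the term order. By induction on $n$, the new coordinates form a condition equivalent to $\dot s$. Do this for all $\bB$ simultaneously, and let $\beta=\sup_\bB\beta_\bB<\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prep}]
Let $j:V\to M$ witness that $\kappa$ is $\nu$-supercompact, and let $\rho=\sup j[\nu]<j(\nu)$. By the closure of $M$, the poset $\bR$, the sets $D_\alpha$, and the map $j\rest\bR$ are in $M$, and Lemma~\ref{Rprops} holds over $M$. In $M$, let $\bB^*=\bR*\dot\bL$, where $\bL$ is computed in the extension by $\bR$. It has a dense subset of size $\nu$. Let $G*H$ be $\bB^*$-generic over $M$. The results of Section~\ref{namba} apply with $M[G]$ as the ground model.

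\begin{claim}
In $M$, the poset $\bB^*$ is admissible with respect to $j(\kappa)$, $j(\nu)$ and $j(\vec f)$.
\end{claim}

\begin{proof}
We have $\bB^*\in V^M_{j(\kappa)}$. It preserves $\omega_1$ and $\CH$, has density $\nu$, and collapses $\nu$ to $\omega_1$. So it forces $\GCH$.

In $M$, every point of cofinality $\omega_1$ is good for $j(\vec f)$. The same is true in $M[G]$ by Lemma~\ref{goodpoints}(3). Let $\gamma<j(\nu)$ have cofinality $\omega_1$ in $M[G*H]$. By Lemma~\ref{noreals} and the size of $\bL$, its cofinality in $M[G]$ is $\omega_1$ or $\nu$. In the first case $\gamma$ is already good in $M[G]$. In the second case it is good in $M[G*H]$ by Lemma~\ref{makesgood}.
\end{proof}

So $j(\seq{\dot C_\bB}{\bB\text{ admissible}})$ has an entry $\dot C^*$ at $\bB^*$. Work in $M[G*H]$, and let $\bP'=\bP(j(\vec\mu))$. For $r\in G$, let $q_r\in\bP'$ be the interpretation of $j(r)^{\bB^*}$. The name $q_r(n)$ depends only on the $\bR_n$-component of $r$. If that component is strengthened, then $q_r(n)$ is replaced by a name forced to extend it.

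\begin{claim}
Some $q\in\bP'$ is below $q_r$ for all $r\in G$.
\end{claim}

\begin{proof}
Let $1\le m<\omega$. Any set of size $\aleph_m$ in $M[G]$ is, in $M[G*H]$, a countable union of sets that lie in $M[G]$ and have size at most $\aleph_1$ there. This follows by induction on $m$ from Lemma~\ref{noreals}. Apply it to $G_n$, which has size less than $\aleph_\omega$ in $M[G]$. By Lemma~\ref{Rprops}(2), there is a decreasing $\omega$-sequence in $G_n$ such that every member of $G_n$ is above one of its terms. The $n$th iterand of $\bP'$ is countably closed. So there is a name $q(n)$ that is forced to be below $q_r(n)$ for all $r\in G$. These names, with a trivial coordinate at $n=1$, form $q$.
\end{proof}

For each $\alpha<\nu$ there is $r\in G\cap D_\alpha$, with a witness $\beta<\nu$. By elementarity, $q_r$ forces that $\dot C^*$ meets $(j(\alpha),j(\beta))$. Hence $q\Vdash\rho\in\dot C^*$. By Lemma~\ref{eub}(3), $\cf\rho=\omega_1$ in $M[G*H]$, and $\bP'$ preserves this. So $q$ forces that $\rho$ is $j(\Delta)$-approachable.

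It follows that $\rho$ is already $j(\Delta)$-approachable in $M[G*H]$. Indeed, take an extension of $q$ that decides a bound for $j(\Delta)$ on a name for a witnessing set. Since $\bP'$ is countably closed, we can build a decreasing $\omega_1$-sequence below it that forces cofinally many ordinals into that set. The coloring has the same bound on these ordinals.

By Fact~\ref{coloring}(2), $j(\Delta)$ is bounded on an unbounded subset of $j[\nu]$. So in $M[G*H]$ there are an unbounded $A\subseteq\nu$ and an $n$ such that $\Delta\le n$ on $[A]^2$. For $\beta\in A$, the set $A\cap\beta$ is contained in $\{\alpha<\beta:\Delta(\alpha,\beta)\le n\}$. The latter set lies in $M$ and has size less than $\lambda$ there. This contradicts Lemma~\ref{nocover}.
\end{proof}

\subsection{Assembling the Model}

\begin{lemma}\label{supIA}
Let $\nu=\aleph_{\omega+1}$. Suppose that $2^{\aleph_\omega}=\nu$ and $\nu\cap\cof(\omega_1)\notin I[\nu]$. Then stationarily many $N\prec H(\nu)$ of size $\aleph_1$ with $\cf(\sup(N\cap\nu))=\omega_1$ are not sup-internally approachable at $\nu$.
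\end{lemma}

\begin{proof}
Let $\vec a$ enumerate the countable subsets of $\nu$. Let $\mathfrak A$ be any expansion of $(H(\nu),\in,\vec a)$ in a countable language, with Skolem functions. Choose $\gamma$ of cofinality $\omega_1$ that is not approachable with respect to $\vec a$ and whose Skolem hull meets $\nu$ in $\gamma$. Let $N$ be the hull of $\omega_1$ together with a cofinal subset of $\gamma$ of size $\aleph_1$. Then $\sup(N\cap\nu)=\gamma$.

Suppose that $\seq{M_i}{i<\omega_1}$ witnesses sup-internal approachability of $N$. Put $\delta_\xi=\sup_{i<\xi}\sup(M_i\cap\nu)$. For each $\xi<\omega_1$, both $\delta_\xi$ and $\{\delta_\eta:\eta<\xi\}$ are definable from $\seq{M_i}{i<\xi}$, so they belong to $N$. Thus $\{\delta_\xi:\xi<\omega_1\}$ is a cofinal subset of $\gamma$ of order type $\omega_1$. Each of its proper initial segments is $a_\alpha$ for some $\alpha\in N\cap\nu\subseteq\gamma$. This contradicts the choice of $\gamma$.
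\end{proof}

\begin{corollary}\label{assembled}
Assume $\GCH$. Let $\vec\mu$ be a ladder such that $\mu_2$ is $\nu$-supercompact and $\mu_{n+1}=\mu_n^+$ for infinitely many $n$. Then there is an extension $V_0\models\GCH$ by a forcing of size less than $\mu_2$ with the following property. If $\mu_1$ is redefined as $\omega_1^{V_0}$, then some $\bP(\vec\mu)$-generic extension $W$ of $V_0$ satisfies \textup{(1), (2), (3)} and \textup{(5)} of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
By $\GCH$ there is a scale $\vec f$ in $\prod_{n\ge2}\mu_n$. Its points of cofinality $\omega_2$ are good by Lemma~\ref{goodpoints}(2). Force with $\Col(\omega,\omega_1)$. This preserves $\GCH$, the scale, and the $\nu$-supercompactness of $\mu_2$, and now every point of cofinality $\omega_1$ is good. So Theorem~\ref{prep} applies. Take $\bB$ and a condition as given there, and force below that condition. Let $V_0$ be the extension by $\bB$, and let $W$ be the further extension by $\bP$.

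Proposition~\ref{basic} gives (1) and (3). The coloring $\Delta$ is normal and subadditive in $W$, so Fact~\ref{coloring}(1) and Lemma~\ref{supIA} give (5).

Since $V_0$ and $W$ have the same $\omega$-sequences, $\vec f$ is a scale in $\prod_{n\ge2}\aleph_n$ in $W$. Let $\gamma<\nu$ have uncountable cofinality in $W$. If $\cf^W\gamma\ge\omega_2$, then $\gamma$ is good by Lemma~\ref{goodpoints}(2). If $\cf^W\gamma=\omega_1$, then $\gamma$ is good by admissibility or by Lemma~\ref{goodpoints}(3), according to its cofinality in $V_0$. The restriction of $\vec f$ to any infinite set of coordinates is therefore a good scale. Now Fact~\ref{pcf}(3) gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa_0<\kappa_1<\cdots$ be supercompact. We may assume $\GCH$ \cite{Men76}. Define a ladder by $\mu_1=\omega_1$, $\mu_{2n+2}=\kappa_n$, and $\mu_{2n+3}=\kappa_n^+$. Take $V_0$ and $W$ from Corollary~\ref{assembled}, so that (1), (2), (3) and (5) hold in $W$.

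The $\kappa_n$ remain supercompact in $V_0$, since it is an extension by a small forcing. Apply Theorem~\ref{lifting} over $V_0$. For every odd $k$, the cardinal $\aleph_{k+1}$ is diagonally $\chi$-supercompact in $W$ for all $\chi\ge\nu$. Theorem~\ref{criterion} gives (4), and Proposition~\ref{oneembedding} gives (6).
\end{proof}

\section{Two Variations of the Main Theorem}

\subsection{Starting from One Large Cardinal}

\begin{proof}[Proof of Theorem~\ref{single}]
Let $\mu_1=\omega_1$, $\mu_2=\kappa$, and $\mu_{n+1}=\mu_n^+$ for $n\ge2$. Then $\nu=\kappa^{+\omega+1}$. Corollary~\ref{assembled} gives $V_0$ and $W$, and (1), (2), (3) and (5) hold in $W$. The cardinal $\kappa$ is still $\nu$-supercompact in $V_0$. By Theorem~\ref{lifting}, $\aleph_2$ is diagonally $\nu$-supercompact in $W$. The remaining assertions follow from Proposition~\ref{oneembedding}.
\end{proof}

\subsection{A Model with Approachability}

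\begin{proof}[Proof of Theorem~\ref{withAP}]
Assume $\GCH$, and let $\mu_1<\mu_2<\cdots$ be supercompact in $V$. Let $V_0$ be an extension by $\Col(\omega,{<}\mu_1)$. In $V_0$, $\GCH$ holds, $\vec\mu$ is a ladder, and $\mu_n$ is supercompact for $n\ge2$. Let $W$ be a $\bP(\vec\mu)$-generic extension of $V_0$. As before, $W$ satisfies (1), (3), (4) and (6). By Fact~\ref{coloring}(3) it remains only to prove $\AP_{\aleph_\omega}$. We use the argument known for the model of \cite{Mag82}.

For each $n\ge1$, the model $W$ is obtained from $V$ by a $\mu_n$-cc forcing followed by a ${<}\mu_n$-distributive one. So every set of ordinals of size less than $\mu_n$ in $W$ is covered by such a set in $V$.

In $V$, write each $\beta<\nu$ as an increasing union $\bigcup_{m<\omega}Z_{\beta,m}$ of sets of size less than $\lambda$. In $W$ the cardinal $\lambda$ is a strong limit, so for each $\beta$ the sets $Z_{\beta,m}$ have at most $\lambda$ subsets altogether. Enumerate all these subsets, for all $\beta$, as $\seq{a_\alpha}{\alpha<\nu}$. Let $C$ be the club of limit $\gamma$ such that, for all $\beta<\gamma$ and all $m$, every subset of $Z_{\beta,m}$ is listed before $\gamma$. We show that every $\gamma\in C$ is approachable. This is clear if $\cf^W\gamma=\omega$, because all finite subsets of $\gamma$ are listed before $\gamma$.

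Suppose that $\cf^W\gamma=\mu_n$. Then $\cf^V\gamma\ge\mu_n$. By strong compactness, $V$ has a $\mu_n$-complete ultrafilter $U$ on $\gamma$ containing all final segments. For each $\alpha<\gamma$ there is $m(\alpha)$ such that
\[
\{\beta<\gamma:\alpha\in Z_{\beta,m(\alpha)}\}\in U.
\]
For some $m$ the set $Y=\{\alpha<\gamma:m(\alpha)=m\}$ is in $U$, so it is unbounded. By completeness, every subset of $Y$ of size less than $\mu_n$ in $V$ is contained in $Z_{\beta,m}$ for some $\beta<\gamma$. By covering, the same holds for such subsets in $W$. Hence any cofinal $A\subseteq Y$ of order type $\mu_n$ in $W$ witnesses that $\gamma$ is approachable.
\end{proof}

\subsection*{Remarks on Related Work}

We have not found the tree property at $\aleph_{\omega+1}$ combined with $\AP_{\aleph_\omega}$ in the literature, even without squares. If the iterands $\bS(\mu_n)$ are deleted from the last construction, what remains is the iteration of L\'evy collapses that Magidor used for stationary reflection \cite{Mag82}. The proof of Theorem~\ref{lifting} then goes through with $\bT$ trivial. So $\aleph_{\omega+1}$ has the super tree property in that model as well.

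Levine and Mildenberger identified the obstacle to $\CH$ in their construction as the problem of iterating Laver-style Namba forcing without adding reals. We avoid that problem and prove no iteration theorem. We also leave open whether one supercompact cardinal suffices for all of Theorem~\ref{main}. Our proof of Theorem~\ref{criterion} needs generic embeddings with arbitrarily large critical points below $\aleph_\omega$.

\begin{thebibliography}{99}

\bibitem{AM10} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{Adk26} W. Adkisson, \emph{Strong tree properties along many segments of successors of singulars}, arXiv:2608.07689.

\bibitem{Cum10} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CFM01} J. Cummings, M. Foreman, and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. 1 (2001), 35--98.

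\bibitem{CFM03} J. Cummings, M. Foreman, and M. Magidor, \emph{The non-compactness of square}, J. Symbolic Logic 68 (2003), 637--643.

\bibitem{CFM04} J. Cummings, M. Foreman, and M. Magidor, \emph{Canonical structure in the universe of set theory: part one}, Ann. Pure Appl. Logic 129 (2004), 211--243.

\bibitem{CM11} J. Cummings and M. Magidor, \emph{Martin's Maximum and weak square}, Proc. Amer. Math. Soc. 139 (2011), 3339--3348.

\bibitem{Eis10} T. Eisworth, \emph{Successors of singular cardinals}, Handbook of Set Theory, Springer, 2010, 1229--1350.

\bibitem{Fon14} L. Fontanella, \emph{The strong tree property at successors of singular cardinals}, J. Symbolic Logic 79 (2014), 193--207.

\bibitem{HS20} S. Hachtman and D. Sinapova, \emph{The super tree property at the successor of a singular}, Israel J. Math. 236 (2020); arXiv:1806.00820.

\bibitem{Jak25} H. Jakob, \emph{Total failure of approachability at successors of singulars of countable cofinality}, arXiv:2508.02867.

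\bibitem{JL25} H. Jakob and M. Levine, \emph{Failure of approachability at the successor of the first singular for any cofinality}, arXiv:2503.18898.

\bibitem{Jech03} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kru13} J. Krueger, \emph{Namba forcing and no good scale}, J. Symbolic Logic 78 (2013), 785--802.

\bibitem{Lev22} M. Levine, \emph{On compactness of weak square at singulars of uncountable cofinality}, arXiv:2208.09380.

\bibitem{LM24} M. Levine and H. Mildenberger, \emph{Good scales and non-compactness of squares}, arXiv:2412.16071.

\bibitem{Mag82} M. Magidor, \emph{Reflecting stationary sets}, J. Symbolic Logic 47 (1982), 755--771.

\bibitem{MS96} M. Magidor and S. Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic 35 (1996), 385--404.

\bibitem{Men76} T. K. Menas, \emph{Consistency results concerning supercompactness}, Trans. Amer. Math. Soc. 223 (1976), 61--91.

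\bibitem{Nee14} I. Neeman, \emph{The tree property up to $\aleph_{\omega+1}$}, J. Symbolic Logic 79 (2014), 429--459.

\bibitem{She79} S. Shelah, \emph{On successors of singular cardinals}, Logic Colloquium '78, North-Holland, 1979, 357--380.

\bibitem{She98} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Sin12} D. Sinapova, \emph{The tree property at $\aleph_{\omega+1}$}, J. Symbolic Logic 77 (2012), 279--290.

\end{thebibliography}

\end{document}
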